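\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{Main}}
\newtheorem*{repbound}{Corollary \ref{Bound}}
\newtheorem*{repseven}{Corollary \ref{Seven}}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\claim}[2]{\smallskip{\bf Claim #1.}~{\it #2}~~}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\nonadj}{\nleftrightarrow}
\newcommand{\ph}{\varphi}

\title{Coloring claw-free graphs with $(4\Delta+6)/5$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every vertex critical claw-free graph with $\Delta\ge3$ and $\chi>(4\Delta+6)/5$ either has a dominating vertex or is spanned by a thickened $5$-cycle on $2\chi-1$ vertices. The bound is best possible.
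\end{abstract}

\section{Introduction}

Greedy coloring uses at most $\Delta+1$ colors, and in 1941 Brooks determined when one of them can be saved.

\begin{thm}[Brooks \cite{Brooks}]
A graph with $\chi>\Delta\ge3$ contains $K_{\Delta+1}$.
\end{thm}

Borodin and Kostochka \cite{BK} conjectured that, once $\Delta\ge9$, a clique is also the only obstacle to saving a second color. Cranston and Rabern confirmed this for claw-free graphs.

\begin{thm}[Cranston and Rabern \cite{CR}]\label{CRThm}
If $G$ is claw-free, $\Delta(G)\ge9$ and $\omega(G)<\Delta(G)$, then $\chi(G)\le\Delta(G)-1$.
\end{thm}

Reed \cite{Reed} had settled the conjecture for large $\Delta$, and proofs of the full conjecture were recently posted by Wang \cite{Wang} and by B.~Rabern and Vlessis \cite{RV}. We ask what happens with many fewer colors. For general graphs of large degree, Molloy and Reed \cite{MR} showed that the obstructions stay local down to about $\Delta-\sqrt\Delta$ colors; see also \cite{FMR}. For line graphs of multigraphs, Cranston and Rabern \cite{Fans} proved that $\chi\le\max\set{\omega,\frac{5\Delta+8}{6}}$.

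The coefficient $\frac56$ is forced by examples of Catlin \cite{Catlin}. A \emph{thickening} of $C_5$ consists of disjoint nonempty cliques $T_0,\ldots,T_4$ together with all edges between $T_i$ and $T_{i+1}$, with subscripts modulo $5$. Its independence number is $2$, so if it has $n$ vertices then it needs at least $\ceil{n/2}$ colors. We go below $\frac56$, for all claw-free graphs, by showing that down to $\frac45$ these are the only obstructions that do not lie in a single closed neighborhood.

\begin{repmain}
Let $G$ be a vertex critical claw-free graph with $\Delta\ge3$ and $\chi>\frac{4\Delta+6}{5}$. Then either $G$ has a dominating vertex, or $|G|=2\chi-1$ and $G$ has a thickening of $C_5$ as a spanning subgraph.
\end{repmain}

To state this as a bound, let $\chi_N(G)$ be the largest chromatic number of a closed neighborhood in $G$. Let $\pi(G)$ be the largest value of $\ceil{|T|/2}$ over the subgraphs $T$ of $G$, not necessarily induced, that are thickenings of $C_5$, with $\pi(G)=0$ if there are none. Both are lower bounds on $\chi(G)$.

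\begin{repbound}
Every claw-free graph of maximum degree at most $\Delta$, where $\Delta\ge3$, satisfies
\[\chi\le\max\left\{\chi_N,\ \pi,\ \floor{\frac{4\Delta+6}{5}}\right\}.\]
For quasi-line graphs, $\chi_N$ may be replaced by $\omega$.
\end{repbound}

The case of $\Delta-1$ colors contains Theorem \ref{CRThm} and also determines the exceptions for the next two values of $\Delta$. They are two of the graphs drawn in \cite[Figure 1]{CR}.

\begin{repseven}
Let $G$ be claw-free with $\chi\ge\Delta\ge7$ and $\omega<\Delta$. Then $\Delta\le8$, and $G$ contains the thickening of $C_5$ with clique sizes $3,3,3,3,3$ if $\Delta=8$, or $3,3,2,3,2$ if $\Delta=7$.
\end{repseven}

A thickening $T$ of $C_5$ has $3|T|\le5(\Delta(T)+1)$, so $\pi\le\frac{5\Delta+8}{6}$. Thus Corollary \ref{Bound} also yields the bound of \cite{Fans}, and does so for all quasi-line graphs, the class asked about in \cite{CR}.

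In Section \ref{Tight} we show that the last term in Corollary \ref{Bound} cannot be lowered for any $\Delta\ge5$, even for quasi-line graphs. Theorem \ref{Main} is tight in a second sense. Both of its outcomes have independence number at most $2$, and this weaker conclusion already fails at $\chi=\frac{4\Delta+4}{5}$. Near $\chi=\frac23\Delta$, thickened odd cycles give critical graphs with arbitrarily large independence number. We leave the range in between open.

\begin{question}
Fix $\varepsilon>0$. Do the vertex critical claw-free graphs with $\Delta$ large and $\chi\ge(\frac23+\varepsilon)\Delta$ have bounded independence number?
\end{question}

The paper is organized as follows. In Section \ref{Recoloring} we color all but one vertex, and show that a Kempe chain forming a hole with that vertex must form a $5$-cycle. Section \ref{NoHoles} finds a dominating vertex when no such cycle ever appears. Section \ref{Pentagons} shows that, if there is no dominating vertex, then these $5$-cycles cover the graph and each of them dominates it. Section \ref{Cores} builds the thickening, and Section \ref{ClawFree} collects the results.

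We use no structure theorem for claw-free graphs. The only results we quote are theorems of Brooks, Gallai, Hall and K\H{o}nig. Moving an uncolored vertex is a classical technique, used for instance by Mozhan \cite{Mozhan}. Lemma \ref{Rotate} is a claw-free relative of the rotation arguments for line graphs in \cite{CKPS} and in the Parallel Edge Lemma of \cite{Fans}. Claims 4 and 5 of Lemma \ref{Core} adapt the argument for H\"aggkvist's theorem \cite{Haggkvist} that an $n$-vertex triangle-free graph with minimum degree above $3n/8$ has a homomorphism to $C_5$.

Graphs are finite and simple. We write $x\adj y$ when $x$ and $y$ are adjacent and $x\nonadj y$ otherwise. The closed neighborhood of a vertex or subgraph $X$ is $N[X]$. A \emph{non-neighbor} of $x$ is a vertex outside $N[x]$, and $x$ is \emph{dominating} if it has none. A vertex is \emph{complete} to a set if it is adjacent to all its members. A graph is \emph{vertex critical} if deleting any vertex lowers $\chi$, and \emph{quasi-line} if each neighborhood is a union of two cliques.

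\section{Recoloring lemmas}\label{Recoloring}

\subsection{The main idea}

Through the end of Section \ref{Cores}, $G$ is a vertex critical claw-free graph with
\[\chi(G)=k+1,\qquad \Delta(G)=k+s,\qquad s\ge1,\qquad k\ge4s+2.\]
In particular, $G$ is connected. The last inequality is equivalent to $\chi>\frac{4\Delta+6}{5}$.

In a $k$-coloring of $G-v$, every color appears next to $v$, and at most $s$ colors appear there more than once. Any other color can be handed to $v$, at the price of uncoloring one neighbor. Since $k$ exceeds $4s$, we can ask for a color that behaves this way at four vertices at once, and claw-freeness leaves such a color very few possibilities.

\subsection{The details}

Gallai \cite{Gallai} proved that a vertex critical graph $H$ with connected complement has at least $2\chi(H)-1$ vertices. We use the following standard consequence.

\begin{lem}\label{Small}
Let $H$ be vertex critical. If $|H|<\frac53\chi(H)$, then $H$ has a dominating vertex. If $|H|\le\chi(H)+1$, then $H$ is complete.
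\end{lem}
\begin{proof}
The graph $H$ is the join of vertex critical graphs $H_i$ with connected complements. If $H_i\ne K_1$, then $\chi(H_i)\ge3$, so $|H_i|\ge2\chi(H_i)-1\ge\max\set{\frac53\chi(H_i),\chi(H_i)+2}$. Both order and chromatic number are additive over joins.
\end{proof}

A \emph{near-coloring} is a pair $(v,\ph)$ in which $\ph$ is a proper $k$-coloring of $G-v$. Every color appears on $N(v)$, and since $G$ is claw-free it appears once or twice. We call it \emph{single} or \emph{double} at $v$ accordingly. Exactly $d(v)-k\le s$ colors are double. Let $Q(v,\ph)$ consist of $v$ and its neighbors with single colors. A \emph{$\gamma$-neighbor} is a neighbor colored $\gamma$.

For $u\in Q(v,\ph)-v$, we \emph{shift} to $u$ by giving $v$ the color of $u$ and uncoloring $u$. The next lemma is immediate; for (2), note that the vertices of a clique have distinct colors.

\begin{lem}\label{Basic}
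Let $(v,\ph)$ be a near-coloring and $Q=Q(v,\ph)$.
\begin{enumerate}
\item $|Q|\ge k+1-s$.
\item Each clique in $N[v]$ has at most $d(v)-k\le s$ vertices outside $Q$.
\item Shifting to $u\in Q-v$ gives a near-coloring $(u,\ph')$ with $v\in Q(u,\ph')$.
\end{enumerate}
\end{lem}

A \emph{Kempe chain} is a component of the subgraph induced by two color classes. As $G$ is claw-free, each Kempe chain is a path or an even cycle.

\begin{lem}\label{Kempe}
If $a,b\in Q(v,\ph)$ are distinct and nonadjacent, then the Kempe chain through $a$ in colors $\ph(a),\ph(b)$ is a path with ends $a$ and $b$.
\end{lem}
\begin{proof}
The chain contains $b$, for otherwise interchanging its colors frees $\ph(a)$ for $v$. The neighbors of $a$ on the chain are nonadjacent to $v$, so two of them would give a claw at $a$. Hence $a$ is an end of the chain, and likewise so is $b$.
\end{proof}

A \emph{Kempe hole} is a pair $(C,\ph)$, where $C=c_0c_1\cdots c_{\ell-1}$ is an induced cycle of odd length $\ell\ge5$, and $\ph$ is a $k$-coloring of $G-C$ that does not use colors $1$ and $2$ in $N[C]$. Subscripts are modulo $\ell$, and we often omit $\ph$. In Lemma \ref{Kempe}, the path together with $v$ gives a Kempe hole after renaming colors; we say that it \emph{arises} from $(v,\ph)$.

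Conversely, coloring $C-c_i$ with $1$ and $2$ gives a near-coloring for each $i$. So each of the other $k-2$ colors, which we call \emph{ordinary}, is single or double at $c_i$, and at most $s$ of them are double there. Claw-freeness also gives two facts that we use without comment. A vertex off $C$ that is adjacent to $c_i$ is adjacent to $c_{i-1}$ or $c_{i+1}$. A vertex with two nonadjacent neighbors on $C$ has all its neighbors in $N[C]$.

\begin{lem}\label{Rotate}
Let $C$ be a Kempe hole. Suppose that an ordinary color $\gamma$ is single at $c_1$ and $c_2$, that these have the same $\gamma$-neighbor $z$, and that $z\nonadj c_0$.
\begin{enumerate}
\item Then $z\adj c_3$, and $\gamma$ is double at $c_3$.
\item If $\gamma$ is single at $c_5$ and the $\gamma$-neighbor of $c_5$ is adjacent to $c_3$, then $\ell=5$.
\end{enumerate}
\end{lem}
\begin{proof}
Color $c_2,c_3,\ldots,c_\ell$ with $2,1,\ldots,1$ alternately. By Lemma \ref{Kempe}, the chain $P$ through $z$ in colors $\gamma,1$ is a path with ends $z$ and $c_0$. Shifting from $c_1$ to $c_2$ does not change $P$. If $z\nonadj c_3$, then Lemma \ref{Kempe} now says that the ends of $P$ are $z$ and $c_3$, although $c_3\ne c_0$. So $z\adj c_3$ and $c_3$ is an internal vertex of $P$, which proves (1). In (2), the vertex $c_5$ has color $1$, lies on $P$, and has just one neighbor on $P$. Hence $c_5=c_0$.
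\end{proof}

\begin{lem}\label{Five}
Every Kempe hole has length $5$.
\end{lem}
\begin{proof}
Suppose $\ell\ge7$ and fix an ordinary color $\gamma$. Let $D$ be the set of vertices of $C$ at which $\gamma$ is double. Call $c_i$ \emph{remote} if $c_{i-1},c_i,c_{i+1}\notin D$.

Say $c_2$ is remote, and let $z$ be its $\gamma$-neighbor. If $z$ is adjacent to both $c_1$ and $c_3$, then Lemma \ref{Rotate}(1), applied in both directions, forces $z\adj c_0$ and $z\adj c_4$. This gives a claw with leaves $c_0,c_2,c_4$. So $z$ is adjacent to exactly one of $c_1,c_3$, say to $c_3$. By Lemma \ref{Rotate}(1), $z\adj c_4$ and $c_4\in D$; we assign $c_2$ to $c_4$. By Lemma \ref{Rotate}(2), $c_6$ is not also assigned to $c_4$.

Hence at most $|D|$ vertices are remote, and at most $3|D|$ are not. As $\ell$ is odd, $|D|>\ell/4$. Summing over $\gamma$ gives $(k-2)\ell/4<s\ell$, a contradiction.
\end{proof}

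From now on, we call a Kempe hole a \emph{pentagon}.

\section{Graphs without pentagons}\label{NoHoles}

\begin{lem}\label{NoPentagon}
If $G$ has no pentagon, then $G$ has a dominating vertex.
\end{lem}
\begin{proof}
By Lemma \ref{Kempe}, every set $Q(x,\ph)$ is a clique. We write $Q_x$ for such a set; what we say about it holds for every choice of $\ph$. Call a clique \emph{large} if it has at least $k+1-s$ vertices. For a large clique $K$, put
\[A_K=\set{x\in V(G): |K\setminus N[x]|\le s}.\]

\claim{1}{If $L$ is a clique and $|L\cap N[x]|>s$, then $|L\setminus N[x]|\le s$.}
We may assume $x\notin L$. Lemma \ref{Basic}(2) gives $u\in L\cap Q_x$. After a shift to $u$, the clique $Q_u$ contains $x$ and all but at most $s$ vertices of $L$.

\claim{2}{Let $K$ be large. If $x\in A_K$, then $|Q_x\cap K|>s$ and $Q_x\subseteq A_K$. If $x\notin A_K$, then $Q_x\cap A_K=\emptyset$.}
If $x\in A_K$, then $|Q_x\cap K|\ge|K|-2s>s$ by Lemma \ref{Basic}(2). So Claim 1 puts every vertex of the clique $Q_x$ in $A_K$. For the last statement, if $y\in Q_x\cap A_K$ and $y\ne x$, then shifting to $y$ gives $x\in Q_y\subseteq A_K$.

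\smallskip
Fix a clique $K$ with exactly $k+1-s$ vertices, and put $A=A_K$.

\claim{3}{If $L\subseteq A$ is a large clique, then $A\subseteq A_L$.}
We apply Claim 2 repeatedly. For $x\in L$, the set $Q_x$ lies in $A_L$ and contains some $u\in K$. Then $Q_u$ lies in $A_L$ and misses at most $s$ vertices of $K$. For each $p\in A$, the set $Q_p$ has more than $s$ vertices in $K$, so it meets $Q_u$. Hence $p\in A_L$.

\claim{4}{$|A|\le k+2s+1$ and $\alpha(G[A])\le2$.}
Note that $|K|>3s$. Each vertex of $K$ has at most $2s$ neighbors outside $K$, while each vertex of $A\setminus K$ has at least $\frac23|K|$ neighbors in $K$. So $|A\setminus K|\le3s$. The closed neighborhoods of any three vertices of $A$ share a vertex of $K$, so an independent triple in $A$ would give a claw.

\smallskip
If $A=V(G)$, then Lemma \ref{Small} finishes the proof. So suppose that $B=V(G)\setminus A$ is nonempty. Then $G[A]$ and $G[B]$ are $k$-colorable, and we will combine their colorings. For each vertex $x$, let $O(x)$ be its set of neighbors on the other side of the partition $(A,B)$.

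\claim{5}{Each $O(x)$ is a clique with at most $s$ vertices, and $x$ has at least $k$ neighbors on its own side.}
By Claim 2, every $Q_y$ lies on the same side as $y$. So each $y\in O(x)$ has at most $s$ neighbors in $Q_x$, by Lemma \ref{Basic}(2). As $|Q_x|>2s$, two nonadjacent vertices of $O(x)$ would have a common non-neighbor in $Q_x$, giving a claw at $x$. Thus $O(x)$ is a clique disjoint from $Q_x$, and $|O(x)|\le d(x)-k\le s$.

\claim{6}{For each independent set $J\subseteq B$, at most $3s$ vertices of $A$ have a neighbor in $J$.}
Let $Y_1,\ldots,Y_r$ be the nonempty sets $O(y)$ with $y\in J$. By Claim 5 they are disjoint cliques of size at most $s$, so we may assume $r\ge3$. For $x\in Y_i$, put $M(x)=(N[x]\cap A)\setminus Y_i$. This is a clique, since there is no claw at $x$, and it is large by Claim 5.

No two of the $Y_i$ are completely joined. Indeed, take $x\in Y_i$. The set $Y_i\cup M(x)$ has more than $k$ vertices, so it is not a clique, and there are nonadjacent $p\in Y_i$ and $q\in M(x)$. Suppose $Y_j$ is completely joined to $Y_i$, and take $w\in Y_j$. Then $q\notin Y_j$ and $w\in M(x)$. So $p$ and $q$ both lie in the clique $M(w)$, a contradiction.

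Three vertices from three different $Y_i$ span an odd number of edges. They span at least one by Claim 4, and if one of them, $w$, is adjacent to the other two, then those two lie in the clique $M(w)$.

So between some two of the $Y_i$ there is both an edge and a non-edge. After renumbering, some vertex of $Y_2$ is adjacent to exactly one of two vertices $x,p\in Y_1$. By the parity statement, this property passes from any vertex of $Y_i$ to any vertex of $Y_j$, for distinct $i,j\ge2$. As $r\ge3$, it holds throughout $Y_2\cup\cdots\cup Y_r$. This union therefore lies in $(M(x)\setminus N[p])\cup(M(p)\setminus N[x])$, which has at most $2s$ vertices by Claim 3.

\claim{7}{$G$ is $k$-colorable.}
Fix a $k$-coloring of $G[B]$. By Claim 5, $|A|>k$, so we can partition $A$ into exactly $k$ nonempty independent classes. By Claim 4, each class has at most two vertices, and at most $2s+1$ classes have two. A color is \emph{blocked} for a class if it appears on a neighbor of the class in $B$.

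It suffices to give the classes distinct unblocked colors. If this is impossible, then Hall's theorem gives $a\ge1$ classes and $b\ge1$ colors blocked for all of them, with $a+b>k$. If one of these classes is a singleton, then $a\le3s$ by Claim 6 and $b\le s$. Otherwise $a\le2s+1$ and $b\le2s$. In both cases $a+b\le4s+1<k$. This proves the claim, which contradicts $\chi(G)=k+1$.
\end{proof}

\section{Pentagons}\label{Pentagons}

A \emph{hub} of a pentagon $(C,\ph)$ is a vertex that is complete to $C$ and is the only vertex of its color in $N[C]$. A vertex off $C$ is \emph{pendant} if it has exactly two neighbors on $C$; these are then consecutive. Every other vertex of $N[C]$ has all its neighbors in $N[C]$.

\begin{lem}\label{Hub}
If some pentagon has a hub, then $G$ has a dominating vertex.
\end{lem}
\begin{proof}
Let $z$ be a hub of $(C,\ph)$, with color $\gamma$. If a vertex is complete to $C$, then each of its neighbors off $C$ has at least three neighbors on $C$, since otherwise there is a claw.

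For each $i$, form a near-coloring $(z,\ph_i)$ by moving $\gamma$ from $z$ to $c_i$ and coloring $C-c_i$ with $1$ and $2$. Colors $1$ and $2$ are double at $z$, so the number $t$ of other double colors is at most $s-2$. Each of the $k-3-t$ neighbors $w\notin V(C)$ of $z$ with a single color is complete to $C$. For if $w\nonadj c_i$, then by Lemma \ref{Kempe} the vertex $w$ has a $\gamma$-neighbor under $\ph_i$. This neighbor lies outside $N[C]$, which is impossible as $w$ is not pendant.

Let $Y$ be the set of pendant vertices, $A=N[C]\setminus Y$ and $X=A\setminus N[z]$. Counting the edges that leave $C$ gives
\[5(k-2-t)+6t+3|X|+2|Y|\le5(k+s-2),\]
that is, $t+3|X|+2|Y|\le5s$. Every edge leaving $A$ ends in $Y$ and starts at a vertex that is not complete to $C$. So the number of ends of such edges is at most
\[5+2t+|X|+|Y|\le5+\frac{3t+5s}{2}\le4s+2\le k.\]
If $A\ne V(G)$, then we can $k$-color $G[A]$ and $G-A$, and permute colors so that the ends on the two sides use disjoint sets of colors. This colors $G$, a contradiction. Hence $|G|=|A|\le k+s+1+\frac53s<\frac53(k+1)$, and Lemma \ref{Small} applies.
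\end{proof}

For the rest of this section and the next, \emph{we assume that $G$ has no dominating vertex}. Thus pentagons exist, and none has a hub.

\begin{lem}\label{Clone}
Let $C$ be a pentagon. If an ordinary color $\gamma$ is single at $c_i$, $c_{i+2}$ and $c_{i+3}$, then the $\gamma$-neighbor $w$ of $c_i$ satisfies $N(w)\cap V(C)=\set{c_{i-1},c_i,c_{i+1}}$.
\end{lem}
\begin{proof}
Let $i=0$. If $w\nonadj c_1$, then every $\gamma$-neighbor of $c_1$ misses $c_0$, and so is the unique $\gamma$-neighbor of $c_2$. Then $\gamma$ is double at $c_3$ by Lemma \ref{Rotate}, a contradiction. Thus $w\adj c_1$, and by symmetry $w\adj c_4$.

Suppose $w\adj c_2$. Every $\gamma$-neighbor of $c_1$ is adjacent to $c_0$ or $c_2$, so $\gamma$ is single at $c_1$. Since it is also single at $c_0$, Lemma \ref{Rotate} applied to $c_2,c_1$ forces $w\adj c_3$. Any two consecutive vertices of $C$ include one of $c_0,c_2,c_3$, so no other vertex of $N[C]$ has color $\gamma$. Now $w$ is a hub, a contradiction. Thus $w\nonadj c_2$, and by symmetry $w\nonadj c_3$.
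\end{proof}

Suppose $w\notin V(C)$ has $N(w)\cap V(C)=\set{c_{i-1},c_i,c_{i+1}}$, and the color of $w$ is single at $c_i$. We \emph{swap in} $w$ by giving its color to $c_i$ and letting $w$ replace $c_i$ on the cycle. Each of $w,c_i$ has two nonadjacent neighbors on the cycle through the other. So $N[C]$ does not change, and the result is again a pentagon. Let $W_i=W_i(C,\ph)$ consist of $c_i$ and the vertices $w$ given by Lemma \ref{Clone}. Any member of $W_i$ can be swapped in, where swapping in $c_i$ does nothing. After a swap, $c_i$ and $W_i$ refer to the new pentagon.

\begin{lem}\label{W}
Every pentagon $C$ has the following properties.
\begin{enumerate}
\item Each ordinary color is double at some vertex of $C$, and at most $s$ colors appear on pendant vertices.
\item The $W_i$ are disjoint cliques, each with more than $s$ vertices. Every vertex of $G$ has a non-neighbor in their union.
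\item If $v\in N[C]$, then after at most one swap some $W_i$ is contained in $N[v]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $\gamma$ is single at $c_1,\ldots,c_4$. Lemma \ref{Clone} gives vertices colored $\gamma$ whose neighbors on $C$ are $\set{c_0,c_1,c_2}$ and $\set{c_3,c_4,c_0}$. So $\gamma$ is double at $c_0$ and appears nowhere else in $N[C]$. Thus each ordinary color is double at least once, and the color of a pendant vertex is double at least twice. There are at most $5s-(k-2)\le s$ colors of the latter kind.

(2) The members of $W_i$ have exactly the non-neighbors $c_{i+2},c_{i+3}$ on $C$. So the sets are disjoint, and $W_i$ is a clique as there is no claw at $c_{i+1}$. Also $|W_i|\ge k-1-3s>s$ and $5(k-1-3s)>k+s+1$.

(3) This is clear for $v\in V(C)$. Otherwise, by (2), after at most one swap $v$ has both a neighbor and a non-neighbor on $C$, say $v\adj c_2$ and $v\nonadj c_3$. Then $W_1\subseteq N[v]$, since there is no claw at $c_2$.
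\end{proof}

\begin{lem}\label{Everywhere}
A pentagon arises from every near-coloring. In particular, every vertex lies on a pentagon, and every color class of every near-coloring has at least two vertices.
\end{lem}
\begin{proof}
Let $P$ be the set of vertices that lie on pentagons.

\claim{1}{If $v\in P$, then no set $Q=Q(v,\psi)$ is a clique.}
Take a pentagon $(C,\ph)$ with $c_0=v$; here $\ph$ need not be related to $\psi$. By Lemmas \ref{Basic}(2) and \ref{W}(2), $Q$ contains some $a\in W_1$. Swap $a$ into $(C,\ph)$. For the same reason $Q$ meets the new $W_4$, whose members are non-neighbors of $a$.

\claim{2}{If $Q=Q(v,\psi)$ is not a clique, then $Q\subseteq P$.}
Let $C$ be a pentagon arising from $(v,\psi)$, with $c_0=v$, and let $u\in Q-v$ have color $\delta$. By Lemma \ref{Kempe}, we may assume that $u$ is complete to $Q-u$. Then $u$ is off $C$ and adjacent to $c_4,c_0,c_1$.

Suppose $u\adj c_3$. By Lemma \ref{Clone} with $i=3$, the color $\delta$ is double at one of $c_3,c_0,c_1$. If we shifted to $u$, the common color of $c_1$ and $c_3$ would be double at $u$. So at most $s-1$ ordinary colors other than $\delta$ appear twice on $N(u)$. Since
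\[(k-3)-(3s-1)-(s-1)\ge1,\]
some ordinary color $\gamma\ne\delta$ is single at $c_3,c_0,c_1$ and appears at most once on $N(u)$. The $\gamma$-neighbor of $c_0$ lies in $Q$, so it is adjacent to $u$. Hence the $\gamma$-neighbor $w\in W_3$ of $c_3$, which is a different vertex, is not. Swap in $w$. This changes no color on $N(c_0)$, so $Q$ stays the same.

Thus we may assume $u\nonadj c_3$, and by repeating the argument also $u\nonadj c_2$. Now $u$ can be swapped in, so $u\in P$.

\claim{3}{$P=V(G)$.}
Otherwise some $y\notin P$ has a neighbor on a pentagon. By Lemma \ref{W}, $y$ is complete to a clique of more than $s$ vertices of $P$. Take a near-coloring with $y$ uncolored. By Lemma \ref{Basic}(2), we can shift to a vertex $w$ of this clique, obtaining $(w,\psi)$ with $y\in Q(w,\psi)$. Claims 1 and 2 give $y\in P$, a contradiction.

\smallskip
Claims 1 and 3 prove the first statement. The statement about color classes follows from Lemma \ref{W}(1).
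\end{proof}

\begin{lem}\label{Dominates}
Every pentagon $C$ satisfies $N[C]=V(G)$.
\end{lem}
\begin{proof}
Call $v$ \emph{inner} if $N[v]\subseteq N[C]$. The vertices of $N[C]$ that are not inner are pendant. So by Lemma \ref{W}(1), every clique in $N[C]$ with more than $s$ vertices contains an inner vertex. As $G$ is connected, it suffices to show that each neighbor $y$ of an inner vertex $v$ is inner.

Take a pentagon $C'$ through $y$. Then $N[y]\subseteq N[C']$, and swaps preserve this. By Lemma \ref{W}(3), we may assume $W_0(C')\subseteq N[v]\subseteq N[C]$. Swap in an inner vertex of $W_0(C')$. The new $W_1(C')$ consists of neighbors of that vertex, so it too lies in $N[C]$ and contains an inner vertex to swap in. After five such steps, all vertices of $C'$ are inner. Hence $N[y]\subseteq N[C']\subseteq N[C]$.
\end{proof}

\section{Thickenings of $C_5$}\label{Cores}

By Lemmas \ref{Everywhere} and \ref{Dominates}, the smallest color class of any near-coloring has exactly two vertices. Call a near-coloring \emph{balanced} if no class has more than three. Every $G-v$ has a balanced coloring, by a standard argument \cite{deWerra}. Given classes of sizes $2$ and at least $4$, some Kempe chain has one more vertex in the larger class, and interchanging its colors lowers the sum of the squares of the class sizes. Put
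\[\nu=|G|-2k-1\qquad\text{and}\qquad m=k-3s-\nu-1.\]
A balanced near-coloring has exactly $\nu$ classes of size three, its \emph{triples}. The remaining $2(k-\nu)+1$ vertices form its \emph{core}. Every vertex lies in a core, and every clique has at most $\nu$ vertices outside any given core.

We first show that each core is spanned by a thickening of $C_5$, and then that $\nu=0$. For a core $U$, let $H_U$ be the graph on $U$ in which two vertices are adjacent when they have no common non-neighbor in $G[U]$. Adjacency still refers to $G$ unless $H_U$ is named.

\begin{lem}\label{Core}
We have $m>\nu$, and every core $U$ has the following properties.
\begin{enumerate}
\item For each $u\in U$, the set $U-u$ can be partitioned into nonadjacent pairs.
\item The common non-neighbors in $U$ of two vertices of $U$ form a clique, which is empty or has at least $m$ vertices.
\item There is a partition $U_0,\ldots,U_4$ of $U$ such that $|U_i|>2\nu$ and $U_i\cup U_{i+1}$ is a clique for each $i$, and the edges of $H_U$ are exactly the pairs between $U_i$ and $U_{i+2}$, $i\in\mathbb Z_5$.
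\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be a pentagon arising from a balanced near-coloring with core $U$. By Lemma \ref{Dominates}, colors $1$ and $2$ are used only on $C$, so $V(C)\subseteq U$.

\claim{1}{Each triple sends at least $8$ edges to $C$.}
Otherwise its color is double at no more than two vertices of $C$, and two of its members are pendant. These two have different neighborhoods on $C$, or there is a claw. So their color is single at a neighbor of one of them. Say $y$ has neighbors $c_1,c_2$ and its color is single at $c_2$. Color $C-c_2$ and apply Lemma \ref{Kempe} to $y$ and $c_3$. It shows that $y$ has a neighbor in the color class $\set{c_3,c_0}$, a contradiction.

\smallskip
So the color of a triple is double at three or more vertices of $C$. Hence $W_i\subseteq U$, and swapping in a member of $W_i$ changes neither $U$ nor the triples.

\claim{2}{Statement (1) holds.}
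This is clear for $u\in V(C)$. Otherwise let $\set{u,u'}$ be the color class of $u$. If $u'$ is complete to $C$, swap in a non-neighbor of $u'$, using Lemma \ref{W}(2). So we may assume that $u'\nonadj c_i$ for some $i$. Now pair $u'$ with $c_i$, and split $C-c_i$ into two pairs.

\claim{3}{$\alpha(G[U])\le2$.}
Suppose $\set{x,y,z}\subseteq U$ is independent, and partition $U-x$ into nonadjacent pairs. If $\set{y,z}$ is a pair, then adding $x$ to it gives a $k$-coloring of $G$. Otherwise replace the pairs $\set{y,y'}$ and $\set{z,z'}$ by the classes $\set{x,y,z}$ and $\set{y'}$, leaving $z'$ uncolored. This contradicts Lemma \ref{Everywhere}.

\smallskip
Thus each vertex of $U$ has at most two non-neighbors on $C$. Let $r$ be the number that have fewer than two. Summing $|N[c_i]|$ over $i$ gives $3|U|+r+8\nu\le5(k+s+1)$, so
\[0\le r\le5s+2-k-2\nu\le s-2\nu.\]
As $m\ge s+1-\nu$, we get $2\nu\le s$, $m>\nu$ and $m>r$.

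\claim{4}{Statement (2) holds, and $H_U$ is triangle-free and contains the complement of $G[U]$.}
By (1), each $u\in U$ can be made the uncolored vertex without changing the triples, so it has a neighbor in every triple. Hence its set $F(u)$ of non-neighbors in $U$ has size at least $|U|-(k+s+1-\nu)=k-s-\nu$. Note that $3(k-s-\nu)-|U|=m>0$. So no three of these sets are pairwise disjoint, and $H_U$ is triangle-free.

By Claim 3, $F(u)$ is a clique, and $F(u)\cap F(w)=\emptyset$ whenever $w\in F(u)$. So $H_U$ contains the complement of $G[U]$. Finally, if $w\in F(x)\cap F(y)$, then $F(w)$ avoids $F(x)\cup F(y)$, and therefore $|F(x)\cap F(y)|\ge m$.

\claim{5}{Each $z\in U$ has exactly two $H_U$-neighbors on $C$.}
By Claim 4 it has at most two. If it has none, swap in a non-neighbor of $z$ from some $W_i$; now it has exactly one. So suppose that $c_0$ is the only $H_U$-neighbor of $z$ on $C$. Then $z$ is off $C$ and adjacent to $c_1,\ldots,c_4$.

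Since $m>r$, some $p\in F(z)\cap F(c_1)$ has two non-neighbors on $C$. These are consecutive, and $c_0$ is not one of them because $F(z)\cap F(c_0)=\emptyset$. So they are $c_1,c_2$. By symmetry, some $q\in F(z)$ has the non-neighbors $c_3,c_4$ on $C$.

The set $X=V(C)\cup\set{z,p,q}$ has eight vertices. The graph $H_U[X]$ contains the edges $c_ic_{i+2}$ and $zc_0,zp,zq,pc_1,pc_2,qc_3,qc_4$. An independent set of it has at most two vertices on $C$, and if it has two off $C$ then it lies in $\set{p,q,c_0}$. So $\alpha(H_U[X])\le3$. By Claim 4, each vertex of $U$ has at most three non-neighbors in $X$. Each triple sends at least $8+3$ edges to $X$. Therefore
\[8(k+s+1)\ge\sum_{x\in X}|N[x]|\ge5|U|+11\nu\ge10k+5,\]
which contradicts $k\ge4s+2$.

\claim{6}{Statement (3) holds.}
Let $U_i$ be the set of common $H_U$-neighbors of $c_{i+2}$ and $c_{i+3}$. These sets partition $U$ by Claims 4 and 5, and $|U_i|\ge|W_i|>s\ge2\nu$. All of $U_i\cup U_{i+1}$ is $H_U$-adjacent to $c_{i+3}$, so this set is independent in $H_U$ and is a clique of $G$. Consequently $F(x)\subseteq U_{i+2}\cup U_{i+3}$ for $x\in U_i$. So $F(x)\cap F(y)=\emptyset$ whenever $x\in U_i$ and $y\in U_{i+2}$.
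\end{proof}

\begin{lem}\label{Glue}
There is a partition $V_0,\ldots,V_4$ of $V(G)$ such that the parts of every core $U$ can be numbered to satisfy Lemma \ref{Core}(3) with $U_i=V_i\cap U$.
\end{lem}
\begin{proof}
Let $U,U'$ be cores and $x,y\in U\cap U'$. If $x,y$ have a common non-neighbor in $U$, then they have a clique of more than $\nu$ of them, so they have one in $U'$. Hence $H_U$ and $H_{U'}$ agree on $U\cap U'$. This set meets every $U_i$, and the sets $U_i\cap U'$ are the classes of vertices with equal neighborhoods in $H_U[U\cap U']$. The same holds with $U$ and $U'$ interchanged. So the two partitions agree on $U\cap U'$, up to a rotation or reflection of the subscripts.

Fix a core $U^*$, and number the parts of every core to agree with it. For any cores $U,U'$ and any $i$, the clique $U^*_i$ has more than $2\nu$ vertices, so it meets $U\cap U'$. Thus $U_i\cap U'_i\ne\emptyset$ for each $i$, and the numberings of $U$ and $U'$ agree. Let $V_i$ be the union of all the sets $U_i$.
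\end{proof}

\begin{lem}\label{Spanning}
$|G|=2k+1$, and $G$ has a thickening of $C_5$ as a spanning subgraph.
\end{lem}
\begin{proof}
Take the partition from Lemma \ref{Glue}. A \emph{conflict} is a pair of distinct nonadjacent vertices in some $V_i\cup V_{i+1}$. No core contains a conflict. Let $\Gamma$ be the graph on $V(G)$ whose edges are the conflicts. We show that $\Gamma$ has no edges.

\claim{1}{No set $V_{i-1}\cup V_i\cup V_{i+1}$ contains three independent vertices.}
Suppose that one does, and choose a core containing each of the three. The part $U_i$ of the first core has more than $2\nu$ vertices, so some vertex of $V_i$ lies in all three cores. Its closed neighborhood contains all three vertices, which gives a claw.

\claim{2}{Each vertex $x$ lies in at most $\nu$ conflicts.}
Take a balanced near-coloring with $x$ in its core. Then $x$ conflicts with no vertex of the core, and by Claim 1 with at most one vertex of each triple.

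\claim{3}{Each $V_i$ is a clique. Any $y\in V_i$ and $y'\in V_{i+1}$ have more than $\nu$ common non-neighbors in $V_{i+3}$, and hence have one in every core.}
Put $n=|G|$, $b=k+s+1+\nu$ and $t_i=|V_{i-1}|+|V_i|+|V_{i+1}|$. Note that $2n-3b=m$. By Claim 2, a vertex of $V_i$ has at most $b-t_i$ neighbors in $V_{i+2}\cup V_{i+3}$; in particular $t_i\le b$.

Suppose two vertices of $V_0$ are nonadjacent. By Claim 1, their neighborhoods cover $V_2\cup V_3$, so $n-t_0\le2(b-t_0)$. Since $\sum t_i=3n$, we also have $t_0\ge3n-4b$. Together these give $2n\le3b$, a contradiction.

For the second statement, let $i=2$. As $|V_0|+t_0+t_2+t_3=2n$, the number of common non-neighbors in $V_0$ is at least
\[|V_0|-(b-t_2)-(b-t_3)=2n-t_0-2b\ge m>\nu.\]

By Claims 1 and 3, every independent set of size three has one vertex in each of $V_i,V_{i+1},V_{i+3}$ for some $i$. So it contains exactly one conflict.

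\claim{4}{$\Gamma$ has no matching with $\nu+1$ edges.}
Suppose $M^*$ is such a matching. For a balanced near-coloring with core $U$, let $M$ be the set of the $\nu$ conflicts inside its triples. Choose the near-coloring to maximize $|M\cap M^*|$. Some $xy\in M^*$ has an end $x$ not covered by $M$.

We may assume $x\in U$. Otherwise $x$ lies in a triple $\set{a,a',x}$ with $aa'\in M$, and Claim 3 gives a common non-neighbor $x'\in U$ of $a$ and $a'$. Replace the triple by $\set{a,a',x'}$, pair up $U-x'$ by Lemma \ref{Core}(1), and leave $x$ uncolored. This does not change $M$.

Now $y\notin U$, so $y$ lies in a triple $T$. Take a common non-neighbor $z\in U$ of $x$ and $y$. Pair up $U-x$, and let $z'$ be the partner of $z$. Replace the classes $T$ and $\set{z,z'}$ by $\set{x,y,z}$ and $T-y$, leaving $z'$ uncolored. The new near-coloring is balanced, and $T-y$ lies in its core. So the conflict in $T$ contains $y$, and hence is not in $M^*$. We have replaced it by $xy$, which increases $|M\cap M^*|$, a contradiction.

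\claim{5}{If $y\in V_i$ and $y'\in V_{i+1}$ conflict, then all their common neighbors lie in $V_i\cup V_{i+1}$. Consequently, adjacent vertices in $V_{j-1}$ and $V_{j+1}$ have the same non-neighbors in $V_j$.}
Let $x$ be a common neighbor outside $V_i\cup V_{i+1}$. By Claims 2 and 3, $x$ is adjacent to a common non-neighbor of $y$ and $y'$ in $V_{i+3}$. This gives a claw at $x$.

\claim{6}{$\Gamma$ is bipartite.}
Otherwise let $Z$ be a shortest odd cycle in $\Gamma$, so $Z$ has no chord in $\Gamma$. Each edge of $Z$ joins two consecutive parts. Call a vertex of $Z$ \emph{straight} if its two neighbors along $Z$ lie in different parts. Those two neighbors are then adjacent in $G$, by Claim 1.

Some vertex is straight, since otherwise $Z$ alternates between two parts and is even. If some vertex is not, then by symmetry $Z$ contains a path $x_0x_1x_2x_3$ through $V_0,V_1,V_2,V_1$. Now $x_0\adj x_2$, so $x_0x_3$ is a conflict by Claim 5, and hence a chord. Thus all vertices are straight. We may write $Z=x_0x_1\cdots$ with $x_j\in V_j$, and the length of $Z$ is an odd multiple of $5$.

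If the length is $5$, then $x_0$ is a common neighbor of $x_2$ and $x_3$, contrary to Claim 5. So it is at least $15$. Then $x_0$ is adjacent to $x_2$ as above, to $x_{10}$ since $V_0$ is a clique, and to $x_9$ since $Z$ has no chord. Also $x_9\nonadj x_{10}$. By Claim 5, $x_2\adj x_{10}$ would give the chord $x_1x_{10}$, and $x_2\adj x_9$ would give the chord $x_3x_9$. So $\set{x_0,x_2,x_9,x_{10}}$ induces a claw, a contradiction.

\claim{7}{The lemma holds.}
By Claims 4 and 6 and K\H{o}nig's theorem, some set $S$ of at most $\nu$ vertices meets every conflict. Then $G-S$ has at least $2k+1$ vertices and no independent set of size three, so it is not $k$-colorable. Since $G$ is vertex critical, $S=\emptyset$. Thus there are no conflicts and no triples. So $\nu=0$, and $V_0,\ldots,V_4$ are the cliques of a spanning thickening.
\end{proof}

\section{Claw-free graphs}\label{ClawFree}

We now drop the standing assumptions and prove the results stated in the introduction.

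\begin{thm}\label{Main}
Let $G$ be a vertex critical claw-free graph with $\Delta\ge3$ and $\chi>\frac{4\Delta+6}{5}$. Then either $G$ has a dominating vertex, or $|G|=2\chi-1$ and $G$ has a thickening of $C_5$ as a spanning subgraph.
\end{thm}
\begin{proof}
Write $\chi=k+1$ and $\Delta=k+s$, so that $s\ge0$ and $k\ge4s+2$. If $s=0$, then $G$ is complete by Brooks' theorem. If $s\ge1$ and $G$ has no dominating vertex, then Lemma \ref{Spanning} applies.
\end{proof}

\begin{cor}\label{Bound}
Every claw-free graph of maximum degree at most $\Delta$, where $\Delta\ge3$, satisfies $\chi\le\max\set{\chi_N,\pi,\floor{\frac{4\Delta+6}{5}}}$. For quasi-line graphs, $\chi_N$ may be replaced by $\omega$.
\end{cor}
\begin{proof}
Suppose $\chi>\frac{4\Delta+6}{5}$, so $\chi\ge4$. A vertex critical induced subgraph with the same chromatic number has maximum degree at least $3$, and Theorem \ref{Main} gives $\chi\le\chi_N$ or $\chi\le\pi$. In a quasi-line graph, each closed neighborhood is the complement of a bipartite graph, so $\chi_N=\omega$ by K\H{o}nig's theorem.
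\end{proof}

\begin{cor}\label{Seven}
Let $G$ be claw-free with $\chi\ge\Delta\ge7$ and $\omega<\Delta$. Then $\Delta\le8$, and $G$ contains the thickening of $C_5$ with clique sizes $3,3,3,3,3$ if $\Delta=8$, or $3,3,2,3,2$ if $\Delta=7$.
\end{cor}
\begin{proof}
Take a vertex critical induced subgraph $H$ with $\chi(H)=\Delta$. It is not complete, so $|H|\ge\Delta+2$ by Lemma \ref{Small}, and $H$ has no dominating vertex. As $\Delta>\frac{4\Delta+6}{5}$, Theorem \ref{Main} gives a thickening $T_0,\ldots,T_4$ on $2\Delta-1$ vertices.

Any three consecutive cliques hold at most $\Delta+1$ vertices. So the five numbers $|T_i|+|T_{i+1}|$ are each at least $\Delta-2$, and they sum to $4\Delta-2$. This forces $\Delta\le8$. The numbers are all $6$ when $\Delta=8$, and they are one $6$ and four $5$'s when $\Delta=7$. In each case they determine the sizes $|T_i|$.
\end{proof}

\section{Tightness}\label{Tight}

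Our first examples are the complements of the extremal graphs for H\"aggkvist's theorem.

\begin{thm}
For each $\Delta\ge5$ there is a quasi-line graph of maximum degree at most $\Delta$ with $\chi=\floor{\frac{4\Delta+6}{5}}>\max\set{\omega,\pi}$.
\end{thm}
\begin{proof}
Put $c=\floor{\frac{4\Delta+6}{5}}\ge5$ and $n=2c-1$. Let $C_8^2$ be the graph on $\mathbb Z_8$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$. Form $G$ by replacing each vertex $i$ with a clique of size $\floor{(i+1)n/8}-\floor{in/8}\ge1$, and each edge with a complete join. Then $G$ is quasi-line, $|G|=n$ and $\alpha(G)=2$, so $\chi(G)\ge c$.

Any $j$ consecutive cliques hold at most $\ceil{jn/8}$ vertices. Hence $\Delta(G)\le\ceil{5n/8}-1\le\Delta$ and $\omega(G)\le\ceil{3n/8}<c$. If $\pi(G)\ge c$, then a thickening $T_0,\ldots,T_4$ of $C_5$ spans $G$. Choose an induced $C_8^2$ in $G$. By averaging, some clique $T_i\cup T_{i+1}$ contains four of its eight vertices, although $\omega(C_8^2)=3$. So $\pi(G)<c$, and Corollary \ref{Bound} gives $\chi(G)=c$.
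\end{proof}

The second family is a thickened form of the gear of Galluccio, Gentile and Ventura \cite{Gear}.

\begin{thm}
For each $t\ge2$ there is a vertex critical claw-free graph with $\chi=4t$, maximum degree at most $5t-1$, and independence number at least $3$.
\end{thm}
\begin{proof}
Take a thickening $T_0,\ldots,T_4$ of $C_5$ with sizes $2t,t,2t-1,2t-1,t$, and pick $x\in T_1$ and $y\in T_4$. Form $G$ by adding nonadjacent vertices $a,b$ with
\[N(a)=T_2\cup T_3\cup\set{x}\cup(T_4-y),\qquad N(b)=T_2\cup T_3\cup(T_1-x)\cup\set{y}.\]
Then $\Delta(G)=5t-1$. The neighborhood of each vertex outside $T_2\cup T_3$ is a union of two cliques. Within the neighborhood of a vertex of $T_2\cup T_3$, the non-neighbors of $a$ form a clique, as do those of $b$. So $G$ is claw-free.

Give weight $2$ to the vertices of $T_2\cup T_3$ and weight $1$ to the rest. Every independent set has weight at most $3$, and the total weight is $12t-2$. Thus $\chi(G)\ge4t$.

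We claim that $G-T_0$, $G-b$ and $G-a$ are $(4t-1)$-colorable. In each case, use $4t-2$ colors on $T_2\cup T_3$. In $G-T_0$, give the last color to $a$ and $b$, and color $T_1$ and $T_4$ with colors from $T_3$ and $T_2$, respectively. In $G-b$, give the last color to $a$, $y$ and one vertex of $T_1-x$. Color the rest of $T_1$ and $T_4$ as before, which leaves $2t$ colors for $T_0$. The graph $G-a$ is symmetric to $G-b$.

Hence every vertex critical induced subgraph with chromatic number $4t$ contains $a$, $b$ and a vertex of $T_0$, and these three are independent.
\end{proof}

\end{document}
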